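\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\cc}{\mathbf{C}}
\newcommand{\rr}{\mathbf{R}}
\newcommand{\nn}{\mathbf{N}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ones}{\psi_{\mathrm{o}}}
\newcommand{\eno}{\epsilon_{\mathrm{o}}}
\DeclareMathOperator{\Dom}{Dom}

\title{Control of heat fluctuations in the two-time measurement framework
from one commutator identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

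\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Benoist, Panati and Raqu\'epas that
$n$ derivatives of a bounded perturbation control the moment of order $2n+2$
of the heat variation, uniformly in time. The proof applies Leibniz's rule to
one commutator identity. It produces explicit constants, and summing them
gives the exponential tail bound as well.

We also give a short proof that the regularity condition is necessary for an
impurity in a Fermi gas. When the condition fails, the corresponding moment is
infinite at almost every time.
\end{abstract}

\section{Introduction}

When a bounded interaction $V$ is added to the Hamiltonian $H_0$ of a
classical system, conservation of $H_0+V$ prevents $H_0$ from ever changing by
more than $2\sup|V|$. The quantum situation is less simple. In the two-time
measurement framework of Kurchan~\cite{Kur} and Tasaki~\cite{Tas}, the heat
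variation $\Delta Q$ is the difference between two measured values of~$H_0$,
separated by an evolution of duration $t$ under $H_0+V$. Its law $\P_t$ can
have heavy tails, however small $V$ is. The tails depend on the ultraviolet
regularity of~$V$, that is, on its smoothness under the unperturbed dynamics.

\medskip
Write $\delta$ for the generator of that dynamics, formally
$\i[H_0,\,\cdot\,]$, and $\ee_t$ for the expectation under~$\P_t$. The two
main results of Benoist, Panati and Raqu\'epas
\cite[Theorems~3.5 and~3.6]{BPR} state that, for any $C^*$-dynamical system
with an invariant initial state,
\begin{equation}\label{eq:intro-mom}
  V\in\Dom\delta^n
  \implies \sup_{t\in\rr}\ee_t[\Delta Q^{2n+2}]<\infty
\end{equation}
and
\begin{equation}\label{eq:intro-exp}
  V\in\Dom\e^{\i\frac\gamma2\delta}\cap\Dom\e^{-\i\frac\gamma2\delta}
  \implies \sup_{t\in\rr}\ee_t[\e^{\gamma|\Delta Q|}]<\infty;
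\end{equation}
see also the thesis~\cite{Raq}. A version of~\eqref{eq:intro-exp} for limits
of confined systems was obtained earlier in~\cite{BJPPP}, and it was extended
to several reservoirs in~\cite{BPP}.

In~\cite{BPR}, the implication~\eqref{eq:intro-mom} is proved by expanding a
power of a perturbed Liouvillean into non-commutative monomials and reordering
them. This requires bounds, uniform in time, on the derivatives of the powers
of the time-evolved perturbation. These bounds come from a Dyson expansion and
from an induction that compares powers of the two generators
\cite[Lemmas~3.9--3.12]{BPR}. The implication~\eqref{eq:intro-exp} has a
separate proof, by analytic continuation of an Araki--Dyson series. We know of
no simpler treatment in the literature.

\medskip
In this note we differentiate the propagator $U=\e^{-\i t(H_0+V)}$ itself. The
moment of order $2m$ is bounded by the squared norm of the $m$-fold commutator
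of $H_0$ with~$U$. Since $U$ commutes with $H_0+V$,
\begin{equation}\label{eq:intro-key}
  [H_0,U]=[U,V].
\end{equation}
The left-hand side is a derivative of $U$, while the right-hand side contains
no derivative. Thus $U$ has one more derivative than~$V$. The resulting
estimates involve $t$ only through $\|U\|=1$, so they are uniform in time.
This proves~\eqref{eq:intro-mom} with no auxiliary lemma and no expansion.
Moreover, the constants can be summed, so that~\eqref{eq:intro-exp}, with the
same~$\gamma$, follows from the moment bound and Cauchy's formula.

Conservation of $H_0+V$ is also the source of the uniformity in time
in~\cite{BJPPP,BPR}. Treating commutators as derivatives along a unitary group
is standard~\cite{ABG}, and summing commutator bounds by means of a scalar
majorant is an idea found in Nelson's work on analytic vectors~\cite{Nel}. In
a related direction, Yu and Wei~\cite{YW} use the growth of nested commutators
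to bound the spreading of energy in driven spin systems.

\medskip
The condition in~\eqref{eq:intro-mom} is sharp. For an impurity coupled to a
Fermi gas through a form factor~$f$, it is shown in \cite[Theorem~4.3]{BPR}
that $\ee_t[\Delta Q^{2n+2}]$ is integrable over some time interval only if
$\int e^{2n}|f(e)|^2\d e<\infty$. That proof uses the two-particle sector of
the Araki--Wyss representation and three lemmas on the one-particle dynamics.
Using only the two-point function of the state, we prove the stronger
implication
\begin{equation}\label{eq:intro-conv}
  \int_{\rr_+}e^{2n}|f(e)|^2\d e=\infty
  \implies \ee_t[\Delta Q^{2n+2}]=\infty \text{ for almost every } t.
\end{equation}
(Almost everywhere divergence of the fourth moment in examples is mentioned in
the introduction of~\cite{BPP}, with a reference to~\cite{BPR}.) We keep
from~\cite{BPR} the induction on $n$ and the idea of averaging an oscillating
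factor over time. The bosonic examples of~\cite{BPR}, in which $V$ is
unbounded, are not considered here.

\paragraph{Structure.}
Section~\ref{sec:bounded} contains the definitions and the proofs
of~\eqref{eq:intro-mom} and~\eqref{eq:intro-exp}. The impurity model is
presented in Section~\ref{sec:model}, and~\eqref{eq:intro-conv} is proved in
Section~\ref{sec:model-proofs}.

\section{Tail bounds for bounded perturbations}\label{sec:bounded}

\subsection{Setup}

We work in the setting of~\cite{BPR}; the facts recalled in this paragraph can
be found in~\cite{BR}. Let $\cO$ be a unital $C^*$-algebra, let
$(\tau^s)_{s\in\rr}$ be a strongly continuous group of $*$-automorphisms with
generator~$\delta$, and let $\omega$ be a $\tau$-invariant state, not
necessarily faithful. In the GNS representation $(\mathcal H,\pi,\Omega)$
of~$\omega$, the Liouvillean is the self-adjoint operator $L$ determined by
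\[
  L\Omega=0,\qquad \pi(\tau^s(A))=\e^{\i sL}\pi(A)\e^{-\i sL}.
\]
Given $V=V^*\in\cO$, the perturbed dynamics $\tau_V$ is generated by
$\delta+\i[V,\,\cdot\,]$ and satisfies
\[
  \pi(\tau_V^t(A))=U_t^*\pi(A)U_t,\qquad U_t:=\e^{-\i t(L+\pi(V))}.
\]
Throughout, $0\in\nn$ and inner products are linear in the second argument.

\begin{definition}[{\cite[Definition~3.1]{BPR}}]\label{def:P}
The law $\P_t$ of the heat variation $\Delta Q$ is the spectral measure of
$L+\pi(V)-\pi(\tau_V^t(V))$ in the vector~$\Omega$.
\end{definition}

The unitary $U_t$ preserves $\Dom(L+\pi(V))=\Dom L$ and commutes there with
$L+\pi(V)$. In other words,
\begin{equation}\label{eq:key}
  [L,U_t]=[U_t,\pi(V)]\quad\text{on }\Dom L.
\end{equation}
In particular, the operator in Definition~\ref{def:P} equals $U_t^*LU_t$, so
$\P_t$ is the spectral measure of $L$ in the vector $\Omega_t:=U_t\Omega$.
Hence
\begin{equation}\label{eq:moments}
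  \ee_t[\Delta Q^{2m}]=\|L^m\Omega_t\|^2,
\end{equation}
and this moment is finite exactly when $\Omega_t\in\Dom L^m$. Finally, recall
that a vector $\Psi$ belongs to $\Dom L^m$ if and only if
$s\mapsto\e^{\i sL}\Psi$ is $m$ times differentiable, in which case the $m$-th
derivative at $0$ is $(\i L)^m\Psi$. This is \cite[Theorem~VIII.7]{RS},
applied $m$ times.

\subsection{Results}

For as long as the derivatives of $V$ exist, define
\begin{equation}\label{eq:b}
  b_0:=1,\qquad
  b_{m+1}:=2\sum_{k=0}^m\binom mk\|\delta^k(V)\|\,b_{m-k}.
\end{equation}
For instance, $b_1=2\|V\|$ and $b_2=4\|V\|^2+2\|\delta(V)\|$.

\begin{theorem}\label{thm:mom}
Let $n\in\nn$ and $V\in\Dom\delta^n$. Then
\[
  \sup_{t\in\rr}\ee_t[\Delta Q^{2n+2}]\le b_{n+1}^2 .
\]
\end{theorem}

As in \cite[Remark~3.8]{BPR}, the hypothesis of~\eqref{eq:intro-exp} is
understood as the analyticity condition in the next statement.

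\begin{theorem}\label{thm:exp}
Let $\gamma>0$. Suppose that $s\mapsto\tau^s(V)$ extends to an analytic
function on the strip $|\operatorname{Im}z|<\frac\gamma2$, bounded in norm
by~$M$. Then
\[
  \sup_{t\in\rr}\ee_t[\e^{\gamma|\Delta Q|}]\le\e^{8\gamma M}.
\]
\end{theorem}

\begin{remark}
The constant in Theorem~\ref{thm:mom} is optimal to leading order at weak
coupling. For a spin with $H_0=\frac12\sigma_z$ and $V=\lambda\sigma_x$, where
$\lambda>0$, we have $|\Delta Q|\in\{0,1\}$. The supremum is then the maximal
probability of a flip, $4\lambda^2/(1+4\lambda^2)$, while
$b_{n+1}=2\lambda+O(\lambda^2)$.
\end{remark}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:mom}]
Fix $t$ and set
\[
  X(s):=\e^{\i sL}U_t\e^{-\i sL},\qquad W(s):=\pi(\tau^s(V)).
\]
For $\Psi\in\Dom L$, the derivative of $X(s)\Psi$ is
$\i\e^{\i sL}[L,U_t]\e^{-\i sL}\Psi$. Therefore, by~\eqref{eq:key},
\[
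  X(s_2)\Psi-X(s_1)\Psi=\i\int_{s_1}^{s_2}[X(s),W(s)]\Psi\d s .
\]
Since $\|[X(s),W(s)]\|\le2\|V\|$ and $\Dom L$ is dense, $X$ is Lipschitz in
operator norm. Thus $[X,W]$ is norm continuous, and the same formula shows
that
\begin{equation}\label{eq:ode}
  X'=\i[X,W]
\end{equation}
in operator norm. By hypothesis $W$ is of class~$C^n$. So if $X$ is of class
$C^m$ with $m\le n$, then~\eqref{eq:ode} shows that it is of class $C^{m+1}$,
and Leibniz's rule gives
\[
  X^{(m+1)}(0)
  =\i\sum_{k=0}^m\binom mk\big[X^{(m-k)}(0),\pi(\delta^k(V))\big].
\]
Starting from $\|X(0)\|=1$, we obtain by induction that
$\|X^{(m)}(0)\|\le b_m$ for all $m\le n+1$. Finally, $L\Omega=0$ gives
$\e^{\i sL}\Omega_t=X(s)\Omega$. Hence $\Omega_t\in\Dom L^{n+1}$ and,
by~\eqref{eq:moments},
\[
  \ee_t[\Delta Q^{2n+2}]=\|X^{(n+1)}(0)\Omega\|^2\le b_{n+1}^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
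Let $r:=\gamma/2$. The map $s\mapsto\tau^s(V)$ is smooth, so
$V\in\Dom\delta^k$ for every~$k$, and $\delta^k(V)$ is its $k$-th derivative
at~$0$. For $k\ge1$, write Cauchy's formula for this derivative along the two
lines $\operatorname{Im}z=\pm r'$ and let $r'\uparrow r$. With Bernoulli's
inequality, this gives
\[
  \frac{r^k}{k!}\|\delta^k(V)\|
  \le\frac M\pi\int_\rr\frac{\d u}{(1+u^2)^{(k+1)/2}}
  \le\frac M\pi\int_\rr\frac{\d u}{1+\frac{k+1}2u^2}
  =M\sqrt{\frac2{k+1}} .
\]
The resulting bound is trivially true for $k=0$ as well. Consequently, the
power series
\[
  G(x):=2\sum_{k\ge0}\|\delta^k(V)\|\frac{x^{k+1}}{(k+1)!}
\]
satisfies $G(r)\le\sqrt2\,\gamma M\sum_{k\ge0}(k+1)^{-3/2}\le4\gamma M$.

Leibniz's rule applied to $(\e^G)'=G'\e^G$ shows that the derivatives of
$\e^G$ at $0$ obey the recursion~\eqref{eq:b}. Thus
$\sum_m b_mx^m/m!=\e^{G(x)}$ for $|x|<r$, and also for $x=r$ by monotone
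convergence. The triangle inequality in $L^2(\P_t)$ and Theorem~\ref{thm:mom}
now yield
\[
  \ee_t[\e^{2r|\Delta Q|}]^{1/2}
  \le\sum_{m\ge0}\frac{r^m}{m!}\,\ee_t[\Delta Q^{2m}]^{1/2}
  \le\sum_{m\ge0}\frac{r^m}{m!}\,b_m
  \le\e^{4\gamma M}. \qedhere
\]
\end{proof}

\begin{remark}
Theorem~3.6 of~\cite{BPR} asserts only finiteness, but its proof gives the
constant $2\e^{2\gamma M}$. This constant can also be read
off~\eqref{eq:ode}, if one uses analytic continuation as is done there.
Indeed, \eqref{eq:ode} is a linear equation with analytic coefficients, so $X$
extends analytically to the strip, and $\|X(\i y)\|\le\e^{2M|y|}$ by
Gr\"onwall's inequality. If $P$ is the spectral projection of $L$ on $[-R,R]$,
the identity theorem gives $PX(z)\Omega=\e^{\i zL}P\Omega_t$. Taking $z=\i y$,
then $y\to\pm\gamma/2$ and $R\to\infty$, we find
$\ee_t[\e^{\mp\gamma\Delta Q}]\le\e^{2\gamma M}$.
\end{remark}

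\section{Heavy tails for an impurity in a Fermi gas}\label{sec:model}

We now turn to the model of \cite[\S4.1]{BPR}. The one-particle space is
$\mathfrak h=\cc\oplus L^2(\rr_+,\mathrm{d}e)$, with Hamiltonian
$h_0=\eno\oplus\hat e$, where $\eno>0$ and $\hat e$ is multiplication by~$e$.
The algebra $\cO$ is generated by fermionic annihilation operators $a(\phi)$,
$\phi\in\mathfrak h$, which satisfy $\|a(\phi)\|=\|\phi\|$. The unperturbed
dynamics is $\tau^s(a(\phi))=a(\e^{\i sh_0}\phi)$, and $\omega$ is the
quasi-free equilibrium state at inverse temperature $\beta>0$. Its two-point
function is
\begin{equation}\label{eq:two-point}
  \omega(a^*(\phi)a(g))=\langle g,T\phi\rangle,\qquad
  T:=(1+\e^{\beta h_0})^{-1}.
\end{equation}
Given $f\in L^2(\rr_+)$, put $\ones=1\oplus0$, $\psi_f=0\oplus f$ and
\[
  V=a^*(\psi_f)a(\ones)+a^*(\ones)a(\psi_f).
\]
The anticommutation relations give $[V,a^*(\phi)]=a^*(v\phi)$, where
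$v\phi:=\langle\ones,\phi\rangle\psi_f+\langle\psi_f,\phi\rangle\ones$. Hence
$\tau_V^t(a(\phi))=a(\e^{\i th}\phi)$ with $h:=h_0+v$.

\begin{theorem}\label{thm:fermi}
In this model, for each $n\in\nn$, the following four conditions are
equivalent:
\begin{enumerate}[label=(\roman*)]
\item\label{it:sup} $t\mapsto\ee_t[\Delta Q^{2n+2}]$ is bounded on $\rr$;
\item\label{it:int} it is integrable over some interval $(t_1,t_2)$ with
  $t_1<t_2$;
\item\label{it:pos} it is finite on a set of positive Lebesgue measure;
\item\label{it:f} $f\in\Dom\hat e^n$.
\end{enumerate}
\end{theorem}

\begin{remark}
The equivalence of \ref{it:sup}, \ref{it:int} and~\ref{it:f} is
\cite[Theorem~4.3]{BPR}. Adding \ref{it:pos} to the list
gives~\eqref{eq:intro-conv}.
\end{remark}

\section{Proofs for the impurity model}\label{sec:model-proofs}

\subsection{Reduction to the one-particle space}

Let $\phi_t:=T\e^{\i th}\ones$. Since $h_0^mT$ is bounded, $\phi_t$ belongs to
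$\Dom h_0^m$ for all $m$ and~$t$. A finite moment forces this regularity to
survive the backward evolution.

\begin{lemma}\label{lem:one}
If $\ee_t[\Delta Q^{2m}]<\infty$, then $\e^{-\i th}\phi_t\in\Dom h_0^m$.
\end{lemma}

\begin{proof}
Let $g\in\Dom h_0^m$ and $A:=a^*(\ones)a(g)$, so that $\|A\|\le\|g\|$.
By~\eqref{eq:two-point},
\[
  \langle\e^{-\i s(h_0-\eno)}g,\e^{-\i th}\phi_t\rangle
  =\omega\big(\tau_V^t(\tau^{-s}(A))\big)
  =\langle\e^{\i sL}\Omega_t,\pi(A)\e^{\i sL}\Omega_t\rangle .
\]
Since $\Omega_t\in\Dom L^m$, we may differentiate $m$ times at $s=0$. This
gives
\[
  |\langle(h_0-\eno)^mg,\e^{-\i th}\phi_t\rangle|
  \le\|g\|\sum_{k=0}^m\binom mk\|L^k\Omega_t\|\,\|L^{m-k}\Omega_t\|.
\]
The lemma follows because $(h_0-\eno)^m$ is self-adjoint on $\Dom h_0^m$.
\end{proof}

\subsection{Proof of the equivalence}

\begin{proof}[Proof of Theorem~\ref{thm:fermi}]
If~\ref{it:f} holds, then $s\mapsto\e^{\i sh_0}\psi_f$ is of class $C^n$, and
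hence so is $s\mapsto\tau^s(V)$. Thus $V\in\Dom\delta^n$, and
Theorem~\ref{thm:mom} gives~\ref{it:sup}. Clearly \ref{it:sup}
implies~\ref{it:int}, which implies~\ref{it:pos}.

We show by induction on $n$ that \ref{it:pos} implies~\ref{it:f}. There is
nothing to prove for $n=0$. Let $n\ge1$ and assume~\ref{it:pos}. Then
\ref{it:pos} also holds for $n-1$, so the range of $v$ lies in
$\Dom h_0^{n-1}$ by the induction hypothesis. For $k\le n-1$ and
$\phi\in\Dom h=\Dom h_0$, it follows that $h\phi\in\Dom h_0^k$ if and only if
$h_0\phi\in\Dom h_0^k$. Applying this for $k=0,\dots,n-1$ in turn, we obtain
\[
  \cD:=\Dom h_0^n=\Dom h^n .
\]
In particular, $\cD$ is invariant under $\e^{-\i th}$. We must prove that
$\psi_f\in\cD$.

Every $\phi\in\Dom h_0^{n+1}$ satisfies
\begin{equation}\label{eq:mod}
  h\phi-\langle\ones,\phi\rangle\psi_f
  =h_0\phi+\langle\psi_f,\phi\rangle\ones\in\cD .
\end{equation}
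Introduce the continuous functions
\[
  p_t:=\langle\ones,\e^{-\i th}\phi_t\rangle
      =\|T^{1/2}\e^{\i th}\ones\|^2>0,
  \qquad q_t:=\langle\ones,\phi_t\rangle .
\]
Let $t$ be such that $\ee_t[\Delta Q^{2n+2}]<\infty$. By Lemma~\ref{lem:one},
\eqref{eq:mod} applies to $\e^{-\i th}\phi_t$ as well as to~$\phi_t$. Hence
$h\e^{-\i th}\phi_t-p_t\psi_f$ and $\e^{-\i th}(h\phi_t-q_t\psi_f)$ both
belong to~$\cD$. Subtracting, we get
\[
  (p_t-q_t\e^{-\i th})\psi_f\in\cD .
\]
If $\mu$ denotes the spectral measure of $h$ in the vector $\psi_f$, this
reads
\[
  J(t):=\int_\rr x^{2n}\,|p_t-q_t\e^{-\i tx}|^2\d\mu(x)<\infty .
\]

We conclude as in the classical proof of the Cantor--Lebesgue theorem. The
Borel function $J$ is finite on a set of positive measure, so it is bounded on
some bounded Borel set $S$ of positive measure. By Tonelli's theorem,
\[
  \int_\rr x^{2n}w(x)\d\mu(x)<\infty,
  \qquad w(x):=\int_S|p_t-q_t\e^{-\i tx}|^2\d t .
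\]
By the Riemann--Lebesgue lemma, $w(x)$ tends to $\int_S(p_t^2+|q_t|^2)\d t>0$
as $|x|\to\infty$. Since $\mu$ is finite, it follows that
$\int x^{2n}\d\mu(x)<\infty$. This says that $\psi_f\in\Dom h^n=\cD$.
\end{proof}

\end{document}
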